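# Particle-wall collision statistics in open convex billiards: universality and breakdown of the exponent 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-interacting particles start with uniformly distributed positions and directions in a convex cavity of positive curvature. They are reflected specularly by the wall and leave through an aperture so large that the escape time is bounded. For the circle, the probability $p_n$ of leaving at the $n$th arrival at the border is known to decay as $n^{-4}$. We prove this law for every $C^3$ cavity in every dimension and express its amplitude as an integral over the geodesics of the wall. In the plane we also find where the law breaks down. If the curvature is log-Lipschitz, with dimensionless constant $\Lambda$, the law holds for $\Lambda<8\ln2$. For $\Lambda>8\ln 2$ the slowest possible decay has exponent exactly $7/2+e^{-\Lambda/8}$, attained along a sequence of collision numbers.

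## I. Introduction

The decay of an open billiard reflects the dynamics of the closed one, and regular motion is associated with algebraic tails [1,2]. The most precise results on such tails concern integrable tables. Bunimovich and Dettmann [3] found the coefficient of the $1/t$ survival probability in the circle, and Dettmann and Rahman [4] treated the sphere. Dettmann, Marklof and Strömbergsson [5] obtained limit laws for integrable flows with shrinking targets.

A different regime occurs when the aperture destroys all periodic orbits. A particle may then leave quickly and still collide many times, by sliding along the wall. Stilck [6] solved this problem for a circle with an aperture of angle $2\delta>\pi$ and found

$$p_n\sim \pi^2(1-\delta/\pi)^4\,n^{-4}. \tag{1}$$

His calculation relies on the conservation of angular momentum. Sliding orbits on circular arcs also enter estimates of mixing rates [7]. On a general smooth wall, grazing orbits have an adiabatic invariant and follow geodesics [8–10]. On a $C^2$ wall they can behave very differently, as Halpern's example with infinitely many collisions in finite time shows [11].

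Here we extend (1) to all $C^3$ convex cavities of positive curvature with bounded escape time, in any dimension. We then determine the exact worst-case exponent for planar walls slightly rougher than $C^3$. To our knowledge, neither the general law nor its threshold has been obtained before.

The walls that violate the law use the phase stability principle of Veksler and McMillan [12]. Resonant perturbations of low regularity were used earlier for the Fermi–Ulam model [13] and for linear oscillators [14], where the log-Lipschitz class also plays a critical role.

Section II contains the definitions, the results and their derivation. Section III compares them with the circular case, and Sec. IV concludes. Two longer calculations are given in the appendices.

## II. Definition of the model and analytical results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain whose border is $C^2$ with positive principal curvatures. The wall $\Gamma$ is a compact region of $\partial\Omega$ with $C^2$ edge $\partial\Gamma$. For $d=2$ it is a single arc. The rest of the border is the aperture. A particle of unit speed starts with uniform position and direction, and $p_n$ is the probability that it leaves after exactly $n-1$ collisions. We assume throughout:

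**(T)** Every trajectory whose collisions are all on $\Gamma$ has length at most a constant $T_0$.

We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. Let $\varphi$ be the angle between a chord and the border at either of its ends. The length of the chord satisfies $\tau\asymp\sin\varphi$, since the border lies between two tangent spheres of fixed radii.

Condition (T) holds whenever the inward normals of $\Gamma$ satisfy $\mathbf n\cdot\mathbf e\ge c>0$ for a fixed unit vector $\mathbf e$. Indeed, each collision raises the velocity component along $\mathbf e$ by at least $2c\sin\varphi$, so $\sum\sin\varphi\le1/c$. In the plane it therefore suffices that the tangent turn by less than $\pi$ along $\Gamma$. For the circle this is $\delta>\pi/2$.

Let $\kappa(q,w)$ be the normal curvature at $q\in\partial\Omega$ in the unit tangent direction $w$. The *Lazutkin length* of a geodesic is $\int\kappa^{2/3}ds$. Let $X(q,w)$ be this length for the geodesic issued from $(q,w)$ and stopped when it leaves $\Gamma$. Define

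$$\mathcal C=\frac1{4Z}\int_\Gamma dq\int dw\,X(q,w)^3,\qquad Z=|S^{d-1}|\,|\Omega|, \tag{2}$$

where $dq$ and $dw$ are unnormalized surface measures. In the plane $w$ takes two values. Parametrizing $\Gamma$ by its Lazutkin length $x\in[0,A]$, we have

$$\mathcal C=\frac1{8\pi|\Omega|}\int_\Gamma\left[x^3+(A-x)^3\right]ds. \tag{3}$$

For a planar wall put $f(x)=\ln\kappa$ and $m(h)=\sup_{|x-x'|\le h}|f(x)-f(x')|$. Its *roughness* is the scale-invariant number

$$\Lambda=A\,\limsup_{h\to0}\frac{m(h)}{h\ln(1/h)}\in[0,\infty]. \tag{4}$$

**Theorem 1.** If $\partial\Omega$ is $C^3$, then $n^4p_n\to\mathcal C$, in every dimension $d\ge2$.

**Theorem 2.** Let $d=2$ and let $f$ be Hölder continuous of every order less than 1, which is automatic if $\Lambda<\infty$. Then, for every $\epsilon>0$,

$$p_n=(\mathcal C+o(1))\,n^{-4}+O\!\left(n^{-7/2-e^{-\Lambda/8}+\epsilon}\right). \tag{5}$$

In particular, $n^4p_n\to\mathcal C$ if $\Lambda<8\ln2$.

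**Theorem 3.** For every $\Lambda\in(8\ln2,\infty]$ there is a cavity as in Theorem 2, with roughness $\Lambda$, such that along a sequence $n\to\infty$

$$p_n=n^{-7/2-e^{-\Lambda/8}+o(1)}. \tag{6}$$

### A formula for the escape probability

Describe an oriented chord by its initial point $q$, tangential direction $w$ and angle $\varphi$. The closed billiard map preserves

$$d\mu=\sin\varphi\,\cos^{d-2}\varphi\;d\varphi\,dq\,dw,$$

and the phase volume is $d\mu$ times length along the chord.

A *passage* is a complete trajectory from the aperture to the aperture. If it has $N$ collisions, it consists of chords $z_0,\dots,z_N$. Let $\nu$ be the measure on passages given by the $\mu$-measure of $z_0$.

Almost every chord belongs to a finite passage. Otherwise (T) would force the chord lengths along its future or its past to tend to zero, and by Poincaré recurrence this happens only on a null set. Invariance of $\mu$ then gives Kac's formula,

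$$\int\sum_{j=1}^N G(z_j)\,d\nu=\int_{q\in\Gamma}G\,d\mu\qquad(G\ge0). \tag{7}$$

A particle has exactly $n$ collisions ahead of it when it starts on the chord $z_{N-n}$ of a passage with $N\ge n$. Therefore

$$Zp_{n+1}=\int_{N\ge n}\tau(z_{N-n})\,d\nu=\int_{q\in\Gamma,\;N\ge n}\frac{\tau(z_{N-n})}{N}\,d\mu. \tag{8}$$

In the last integral, $N$ and $z_{N-n}$ refer to the passage containing the chord $(q,w,\varphi)$.

### Smooth walls

We first derive the known description of grazing motion [8–10] in the form we need. Let $F$ be the signed distance to a $C^3$ border, negative inside. Near the border $F$ is $C^3$ and satisfies $D^2F\,\nabla F=0$.

For a short chord with direction $u$ and end angles $\varphi,\varphi'$, set $H(t)=F(q+tu)$. Then $H(0)=H(\tau)=0$, $H'(0)=-\sin\varphi$, $H'(\tau)=\sin\varphi'$ and $H''(0)=\kappa\cos^2\varphi$. Taylor's formula gives, uniformly,

$$\sin\varphi=\tfrac{\tau}{2}H''(0)+\tfrac{\tau^2}{6}H'''(0)+o(\tau^2),\qquad
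\sin\varphi'=\tfrac{\tau}{2}H''(0)+\tfrac{\tau^2}{3}H'''(0)+o(\tau^2).$$

Hence $\ln(\sin\varphi'/\sin\varphi)=\frac13\ln(H''(\tau)/H''(0))+o(\tau)$. The quantity

$$V=2\sin\varphi\,(\kappa\cos^2\varphi)^{-1/3}$$

is unchanged by reflection and changes by a factor $1+o(\tau)$ along a chord. Over any bounded time it is therefore constant up to a factor $1+o(1)$, uniformly as the initial angle tends to zero. Moreover,

$$\kappa^{2/3}\tau=V(1+o(1)). \tag{9}$$

Successive positions and velocities obey

$$q_{j+1}=q_j+\tau_ju_j,\qquad u_{j+1}=u_j-\tau_j\,D^2F(q_j)(u_j,u_j)\,\nabla F(q_j)+O(\tau_j^2).$$

This is an Euler scheme for the geodesic equation, whose vector field is $C^1$. As $\varphi\to0$, position and velocity thus converge on bounded time intervals to those of the geodesic through $(q,w)$.

In the last integral of (8), substitute $t=2n\varphi\kappa^{-1/3}$. For bounded $t$,

$$d\mu=(1+o(1))\,\frac{\kappa^{2/3}\,t}{4n^2}\,dt\,dq\,dw.$$

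If $N\ge n$, some chord of the passage has length at most $T_0/n$. By the conservation of $V$, all its chords then have length $O(1/n)$. Thus $t$ is bounded, and so is $n^4$ times the integrand in the variables $(t,q,w)$.

For almost every $(q,w)$ the geodesic meets $\partial\Gamma$ only transversally. This holds because the unit vectors tangent to $\partial\Gamma$ form a set of codimension two and the geodesic flow is $C^1$. Such a geodesic leaves $\Gamma$ in both time directions, since otherwise nearby billiard trajectories would violate (T).

Let $\gamma$ be its segment in $\Gamma$ and $A_\gamma$ the Lazutkin length of $\gamma$. Let $\kappa_\gamma(t)$ be the curvature at the point of $\gamma$ where $X=t$. By (9),

$$\frac Nn\to\frac{A_\gamma}{t},\qquad\text{and}\qquad n\,\tau(z_{N-n})\to t\,\kappa_\gamma(t)^{-2/3}\quad\text{if }t<A_\gamma. \tag{10}$$

Dominated convergence gives

$$n^4Zp_{n+1}\to\iint\frac{\kappa^{2/3}}{4A_\gamma}\left[\int_0^{A_\gamma}t^3\kappa_\gamma(t)^{-2/3}dt\right]dq\,dw. \tag{11}$$

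The bracket equals $\int_\gamma X^3ds$. The measure $dq\,dw$ is invariant under the geodesic flow, so it decomposes into arc length along the segments $\gamma$ (Santaló's formula). Since $\int_\gamma\kappa^{2/3}ds=A_\gamma$, the right side of (11) equals $\frac14\iint X^3dq\,dw$. This proves Theorem 1.

### Rough planar walls

The *step* of a chord with both ends on $\Gamma$ is the difference $v>0$ of the Lazutkin coordinates of its ends. Consider a short chord from $x$ to $x+v$, and write $f_t=f(x+tv)$. Along the arc, $ds=ve^{-2f_t/3}dt$ and the tangent turns by $\psi(t)=v\int_0^te^{f_{t'}/3}dt'$. From $\tan\varphi=\int\sin\psi\,ds\big/\int\cos\psi\,ds$ we get

$$\varphi=(1+O(v^2))\;v\,\frac{\iint_{0<t'<t<1}e^{f_{t'}/3-2f_t/3}\,dt'\,dt}{\int_0^1e^{-2f_t/3}\,dt}.$$

Expanding in $f_t-f_0$, and replacing $t$ by $1-t$ for the other end, we obtain

$$\begin{aligned}
\ln(2\varphi/v)&=\int_0^1\left(\tfrac43-2t\right)f_t\,dt+O(\varpi^2+v^2),\\
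\ln(2\varphi'/v)&=\int_0^1\left(2t-\tfrac23\right)f_t\,dt+O(\varpi^2+v^2).
\end{aligned} \tag{12}$$

Here $\varpi\le m(v)$ is the oscillation of $f$ on the arc, and the constants depend only on a bound for $|f|$. Subtracting,

$$\ln(\varphi'/\varphi)=\int_0^1(4t-2)f_t\,dt+O(\varpi^2+v^2). \tag{13}$$

In terms of the two endpoints, the invariant measure of short chords is

$$d\mu=\frac{\sin\varphi\,\sin\varphi'}{\tau}\,ds\,ds'\asymp v\,dx\,dv. \tag{14}$$

Extend $f$ by constants outside $[0,A]$, and let $\bar f_h(x)$ be its average over $[x,x+h]$. Then

$$|f-\bar f_h|\le m(h),\qquad|\bar f_h'|\le m(h)/h. \tag{15}$$

We now bound the change of the step along a passage. Suppose $\Lambda<\infty$ and put $\lambda=\Lambda/A$. The polynomial $P(t)=(t-\frac14)(t-\frac34)$ satisfies

$$2P'=4t-2,\qquad 2P(0)=2P(1)=\tfrac38,\qquad 2\int_0^1|P|\,dt=\tfrac18 .$$

In (13), replace $f$ by $\bar f_h$ with $h=v/\ln(1/v)$, at a cost $O(v)$, and integrate by parts. By (15),

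$$\left|\ln(\varphi'/\varphi)-\tfrac38\,[f(x+v)-f(x)]\right|\le\left(\tfrac\lambda8+o(1)\right)v\ln(1/v).$$

At the $j$th collision define $U_j=\ln(1/\varphi_j)+\frac38f(x_j)$, which equals $\ln(1/v_j)+O(1)$. For any $\epsilon>0$ and all sufficiently large $U_j$, the last inequality gives

$$|\ln U_{j+1}-\ln U_j|\le(\lambda/8+\epsilon)\,v_j .$$

Consecutive short chords advance in the same direction, so their steps add up to at most $A$. Let $v_*$ be the smallest step of the passage, and apply the inequality inductively in both directions from that chord. As $v_*\to0$, every chord of the passage satisfies

$$\tau\lesssim v_*^{\,e^{-\Lambda/8}-o(1)}. \tag{16}$$

This includes $z_0$ and $z_N$, whose lengths are comparable to those of their neighbours. For $\Lambda=\infty$, (16) holds trivially.

Call a passage with small $v_*$ *regular* if all its steps are at most $v_*[1+1/\ln(1/v_*)]$, and *irregular* otherwise. Appendix A shows that, under the hypotheses of Theorem 2,

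$$\nu\{\text{irregular},\ 1/(2R)<v_*\le1/R\}\lesssim R^{-7/2+\epsilon} \tag{17}$$

for every $\epsilon>0$. By (T), $N\ge n$ implies $v_*\lesssim1/n$. Multiply (16) by (17) and sum over dyadic $R\gtrsim n$. This bounds the contribution of irregular passages to the first integral in (8) by the error term of (5).

For regular passages we use the last integral in (8) and the variable $t$. Such a passage crosses $\Gamma$ monotonically, and its first and last collisions are within $O(v_*)$ of the ends of $\Gamma$. By (12), all its steps equal $(1+o(1))\,t/n$. Hence the bounds used for dominated convergence and the limits (10) still hold.

It remains to check that removing the irregular passages does not alter the limit (11). Fix $0<t_0<t_1$. By (T), a passage has $O(n)$ chords with $t\in[t_0,t_1]$. By (7) and (17), the chords of this kind on irregular passages have $\mu$-measure $O(n^{-5/2+\epsilon})=o(n^{-2})$. They therefore occupy a set of vanishing measure in $(t,q,w)$. Regular passages thus contribute $(\mathcal C+o(1))n^{-4}$ to $p_n$, which proves Theorem 2.

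### Walls with the slowest decay

Any continuous $f$ on $[0,1]$ with $|f|\le1$ defines a $C^2$ arc with $A=1$, through $ds=e^{-2f/3}dx$ and $\kappa=e^f$. Its tangent turns by at most $e^{1/3}<\pi$.

The remaining tangent directions positively span the plane. The radius of curvature therefore extends to a positive continuous function of the tangent angle $\psi$ whose integral against $e^{i\psi}$ vanishes. This closes the arc into an admissible cavity, and (T) holds.

Choose a profile $g\in C_c^\infty(0,1)$ with

$$|g'|\le1,\qquad\int g>0,\qquad\sigma:=\int_0^1(2-4t)\,g\,dt=2\int_0^1Pg'\,dt>0 .$$

The number $\sigma$ can be made arbitrarily close to $1/8$. The triangular wave with derivative $\operatorname{sign}P$ vanishes at both ends and gives exactly $1/8$. It suffices to shrink it slightly, smooth it, and add a small positive bump.

Given $\lambda>0$ and a small $b_0$, set $c_0=b_0$ and

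$$a_j=\sigma\lambda\,b_j\ln(1/b_j),\qquad b_{j+1}=b_je^{-a_j},\qquad c_{j+1}=c_j+b_j. \tag{18}$$

Then $\ln(1/b_{j+1})=(1+\sigma\lambda b_j)\ln(1/b_j)$. As $b_0\to0$, it follows that $\ln(1/b_j)=(e^{\sigma\lambda c_j}+o(1))\ln(1/b_0)$, uniformly for $c_j\le1$. So there is a last index $J$ with $c_{J+2}\le1$, and

$$b_0=b_J^{\,e^{-\sigma\lambda}+o(1)},\qquad J=b_J^{-1+o(1)}. \tag{19}$$

For the second relation, note that $J\le1/b_J$, and obtain the lower bound by counting the $c_j$ in an arbitrarily short fixed interval ending at 1.

Define the smooth function

$$f^*(x)=\sum_{j=0}^J\frac{a_j}{\sigma}\,g\!\left(\frac{x-c_j}{b_j}\right). \tag{20}$$

Its maximum modulus tends to zero with $b_0$. Suppose that $f=f^-+f^*+f^+$, where $f^-$ is a fixed smooth function, $f^+$ is continuous, $|f^+|\le b_J^2$ and $|f|\le1$. Appendix B shows that, for some $n=J+O(1)$,

$$Zp_n\gtrsim b_0\,b_J^{7/2}=n^{-7/2-e^{-\sigma\lambda}+o(1)} \tag{21}$$

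as $b_0\to0$, uniformly in $f^+$.

We also need the modulus of continuity of $f^*$. This function vanishes at every $c_j$, and its slope on the cell $[c_j,c_{j+1}]$ is at most $\lambda\ln(1/b_j)$ in modulus. At two points of the same cell a distance $h$ apart, its values thus differ by at most $\lambda h\ln(1/h)$. For points in different cells, compare each with the end of its cell that lies between them, and use the concavity of $h\ln(1/h)$. In all cases

$$|f^*(x)-f^*(x')|\le\lambda h\ln(2/h)\qquad(|x-x'|\le h\le1/2). \tag{22}$$

We take $f=\sum_{k\ge1}f^{(k)}$, with each term of the form (20). The profiles are chosen with $\sigma_k\to1/8$. We set $\lambda_k=\Lambda$ if $\Lambda$ is finite, and $\lambda_k=k$ otherwise. Stage $k$ has two steps.

1. Choose $h_k<h_{k-1}/2$, starting from $h_0=1$. We require that $h_k$ be smaller than $b_J^2$ for all earlier stages, and that $\sqrt{\ln(1/h_k)}$ exceed both $\lambda_k$ and the Lipschitz constant of $f^-=\sum_{i<k}f^{(i)}$.
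2. Choose $b_0$ so small that $|f^{(k)}|\le2^{-k}h_k$, that $J\ge k$, and that (21) gives $Zp_n\ge n^{-7/2-e^{-\sigma_k\lambda_k}-1/k}$.

The later stages add up to at most $h_{k+1}\le b_J^2$ in modulus, so they form an admissible $f^+$. The lower bound in (6) follows.

For $h_{k+1}\le h\le h_k$, the bound (22) and the choice of $h_k$ give

$$m(h)\le h\sqrt{\ln(1/h)}+\lambda_kh\ln(2/h)+2h .$$

Thus $f$ is Hölder of every order below 1, and its roughness is at most $\Lambda$. Since $e^{-\Lambda/8}<1/2$, Theorem 2 supplies the upper bound in (6) and excludes a smaller roughness. This proves Theorem 3.

## III. Discussion of the results and comparison with the circle

For the unit circle, $x=s$, $A=2(\pi-\delta)$ and $|\Omega|=\pi$. Equation (3) gives $\mathcal C=(\pi-\delta)^4/\pi^2$, in agreement with (1).

For the unit ball in $\mathbb R^3$, take as wall a cap of angular radius $\alpha<\pi/2$. A geodesic entering at angle $\psi$ to the normal of the edge has length $2\arctan(\tan\alpha\cos\psi)$ in the cap. Equation (2) and Santaló's formula give

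$$\mathcal C=\frac{3\sin\alpha}{4\pi}\int_0^{\pi/2}\arctan^4(\tan\alpha\cos\psi)\,\cos\psi\,d\psi .$$

For planar walls, define the decay exponent as $\beta=\liminf_{n\to\infty}\ln(1/p_n)/\ln n$. Theorems 2 and 3 determine its smallest possible value.

| Class of walls | Smallest $\beta$ |
|---|---|
| $\Lambda\le8\ln2$, including Lipschitz curvature | $4$ |
| Roughness $\Lambda$ with $8\ln2<\Lambda<\infty$ | $7/2+e^{-\Lambda/8}$ |
| Curvature Hölder of every order below 1 | $7/2$ |

The three factors behind this exponent can be read off from Appendix B. Passages with steps of order $1/n$ have measure of order $n^{-3}$. A fraction of about $n^{-1/2}$ of them is locked to the modulation of the curvature, and these particles make almost exactly the same number of collisions. Traced backwards, they reach chords of length about $n^{-e^{-\Lambda/8}}$, and the initial distribution weights each chord by its length.

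The restriction to a sequence in Theorem 3 cannot be removed. By (T), (8) and (17), irregular passages contribute only $O(n^{-7/2+\epsilon})$ to $\sum_{k>n}p_k$. Hence every wall covered by Theorem 2 satisfies

$$\sum_{k>n}p_k\sim\frac{\mathcal C}{3n^3}.$$

Roughness therefore appears as sparse peaks in the distribution of the collision number.

## IV. Conclusion

The exponent 4 of the widely open circular billiard depends neither on integrability nor on the dimension. It holds for all $C^3$ cavities of positive curvature with bounded escape time, with amplitude (2). In the plane it survives up to the roughness $8\ln2$, beyond which the worst-case exponent decreases continuously to $7/2$.

At $\Lambda=8\ln2$ we obtain $p_n=n^{-4+o(1)}$, but we do not decide whether $n^4p_n$ converges. The threshold for $d\ge3$ and the effect of flat points of the wall are also left open.

## Appendix A: Estimate of the measure of irregular passages

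Fix a small $\epsilon>0$ and let $\bar f=\bar f_h$ with $h=R^{-2}$. Since $f$ is Hölder of order $1-\epsilon/2$, (15) gives

$$|\bar f'|\lesssim R^\epsilon,\qquad|f-\bar f|\lesssim R^{-2+\epsilon},\qquad m(2/R)^2\lesssim R^{-2+\epsilon}.$$

Follow a passage counted in (17) from its smallest step to the nearest step that violates regularity. By (12), consecutive small steps have ratio $1+o(1)$. All steps of this run therefore lie in $[1/(2R),2/R]$, and the logarithms of the first and the last differ by $\gtrsim1/\ln R$.

Label the collisions of the run in increasing order $x_0<x_1<\cdots$, and put $v_j=x_{j+1}-x_j$. Let $\Theta$ be the piecewise linear function with $\Theta(x_j)=j$. We use the periodic Bernoulli function

$$B(t)=\{t\}^2-\{t\}+\tfrac16=\sum_{k\ne0}\frac{e^{2\pi ikt}}{2\pi^2k^2}.$$

Replace $f$ by $\bar f$ in (13) and integrate by parts, using $2B'=4t-2$ on $(0,1)$ and $2B(0)=\frac13$. Sum over the $O(R)$ chords between $x_i$ and $x_j$. By (12), $\ln v_j=\ln(2\varphi_j)-\frac13f(x_j)+O(R^{-1+\epsilon})$, so the boundary terms cancel and

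$$\ln\frac{v_j}{v_i}=-2\int_{x_i}^{x_j}B(\Theta)\,\bar f'\,dx+O(R^{-1+\epsilon}). \tag{A1}$$

Divide $[0,A]$ into equal blocks $I=[\xi,\xi+L]$ with $L\asymp R^{-1/2}$. For a block covered by the run, let $\omega_I$ be the inverse step of the chord spanning $\xi$. Equation (A1) implies

$$|\Theta'-\omega_I|\lesssim R^{1+\epsilon}L\asymp R^\epsilon/L\quad\text{on }I.$$

Define

$$G_I(y,\omega)=\int_\xi^ye^{2\pi i\omega x}\,\bar f'(x)\,dx,$$

$$M_I(\omega)=\sum_{k\ge1}\frac1k\left[|G_I(\xi+L,k\omega)|+\frac1L\int_I|G_I(y,k\omega)|\,dy\right].$$

These functions do not depend on the passage. In the Fourier series of $B(\Theta)$ write

$$e^{2\pi ik\Theta}=e^{2\pi ik\omega_Ix}\,e^{2\pi ik(\Theta-\omega_Ix)}.$$

The derivative of the second factor is $O(|k|R^\epsilon/L)$, so integration by parts gives

$$\left|\int_IB(\Theta)\,\bar f'\,dx\right|\lesssim R^\epsilon M_I(\omega_I). \tag{A2}$$

By Plancherel's theorem, $\int|G_I(y,k\omega)|^2d\omega\lesssim LR^{2\epsilon}/k$ for every $y\in I$. Since $\sum k^{-3/2}$ converges, Minkowski's inequality yields

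$$\int M_I(\omega)^2\,d\omega\lesssim LR^{2\epsilon}. \tag{A3}$$

Apply (A1) to the first and last steps of the run. The at most two incomplete blocks contribute $O(LR^\epsilon)=o(1/\ln R)$. By (A2), the complete blocks therefore satisfy $\sum_IM_I(\omega_I)\gtrsim R^{-\epsilon}/\ln R$. There are $O(1/L)$ of them, so the Cauchy–Schwarz inequality gives

$$\sum_IM_I(\omega_I)^2\gtrsim\frac{LR^{-2\epsilon}}{\ln^2R}. \tag{A4}$$

We now integrate over the passages in (17). By (14), the chords spanning a given point have measure $\lesssim v^2dv=\omega^{-4}|d\omega|$, where $\omega=1/v\asymp R$. By (7) and (A3), the $\nu$-integral of the left side of (A4) is

$$\lesssim\sum_IR^{-4}\int M_I^2\,d\omega\lesssim R^{-4+2\epsilon}.$$

The measure in (17) is thus $O(R^{-7/2+4\epsilon}\ln^2R)$. Since $\epsilon$ is arbitrary, (17) follows.

## Appendix B: Calculation of the locked trajectories

Here constants may depend on $g$, $\lambda$ and $f^-$, but not on $b_0$, $j$, $f^+$ or the radius $r$ introduced below. For small $b_0$ we have $b_j\le a_j$ and $a_j\le a_{j-1}\le a_j+O(a_j^2)$.

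Write the collision points and steps as

$$x_j=c_j+\theta_jb_j,\qquad v_j=x_{j+1}-x_j=b_je^{y_j}.$$

Then (18) gives the exact relation

$$\theta_{j-1}=e^{-a_{j-1}}\theta_j+1-e^{y_{j-1}}. \tag{B1}$$

Fix $1\le j\le J$ and abbreviate $a=a_j$, $\theta=\theta_j$, $y=y_j$. Suppose that $|\theta|$ and $|y|$ are below a small constant.

Within distance $\frac32b_j$ of $x_j$, the oscillation of $f$ is $O(a)$. The angle of a chord ending at $x_j$ increases with its step. Hence (12) shows that the preceding chord starts on $\Gamma$ and has $v_{j-1}=v_j(1+O(a))$, so that $y_{j-1}=y+O(a)$. Equating the two angles at $x_j$,

$$\ln\frac{v_j}{v_{j-1}}=\int_0^1\left(\tfrac43-2t\right)\left[f(x_j-tv_{j-1})-f(x_j+tv_j)\right]dt+O(a^2). \tag{B2}$$

The term $f^+$ contributes $O(a^2)$. So does $f^-$, by Taylor's formula and the identity $\int_0^1t(\frac43-2t)\,dt=0$.

Since $g$ has compact support in $(0,1)$, each of the two chords spans exactly one complete bump of $f^*$. The contribution of $f^*$ is therefore, up to $O(a^2)$,

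$$\frac a\sigma e^{-y}\int_0^1\left\{\left[\tfrac43-2(1-s+\theta)e^{-y}\right]-\left[\tfrac43-2(s-\theta)e^{-y}\right]\right\}g(s)\,ds=-ae^{-2y}(1+K\theta),$$

where $K=4\sigma^{-1}\int g>0$. The left side of (B2) equals $y-y_{j-1}-a_{j-1}$. Consequently

$$y_{j-1}=y+a\left[e^{-2y}(1+K\theta)-1\right]+O(a^2). \tag{B3}$$

The main part of the backward map (B1), (B3) is

$$\tilde y=y+aK\theta,\qquad\tilde\theta=\theta-\tilde y .$$

Direct substitution shows that it preserves the quadratic form

$$Q_a(\theta,y)=K\theta^2+K\theta y+y^2/a .$$

For $Ka\le1$, this form lies between $\frac12$ and $\frac32$ times $K\theta^2+y^2/a$.

Suppose $\rho^2:=Q_a(\theta,y)\le r^2$, with $r$ a small constant. Then $|\theta|\lesssim\rho$ and $|y|\lesssim\rho\sqrt a$. The corrections $e_\theta=\theta_{j-1}-\tilde\theta$ and $e_y=y_{j-1}-\tilde y$ satisfy

$$e_\theta=-a\theta+O(a\rho^2+a^{3/2}),\qquad e_y=-2ay+O(a^{3/2}\rho^2+a^2).$$

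It follows that

$$\begin{aligned}
Q_a(\theta_{j-1},y_{j-1})-\rho^2&=(2K\tilde\theta+K\tilde y)\,e_\theta+(K\tilde\theta+2\tilde y/a)\,e_y+Q_a(e_\theta,e_y)\\
&=-2aK\theta^2-4y^2+O(a\rho^3+a^{3/2})\\
&\le-a\rho^2+O\!\left(a(r^3+\sqrt a)\right).
\end{aligned}$$

Choose first $r$ and then $b_0$ so small that the last error is at most $ar^2$. Since $a_{j-1}\ge a$,

$$Q_{a_{j-1}}(\theta_{j-1},y_{j-1})\le Q_a(\theta_{j-1},y_{j-1})\le(1-a)\rho^2+ar^2\le r^2 .$$

By induction, every chord with $Q_{a_J}(\theta_J,y_J)\le r^2$ can be traced back along $\Gamma$ to a chord from $x_0$ to $x_1$ of length $\asymp b_0$. The ellipse $Q_{a_J}\le r^2$ has area $\asymp r^2\sqrt{a_J}$. With $r$ now fixed, (14) shows that these chords have measure

$$\mu\asymp b_J^3\sqrt{a_J}\ge b_J^{7/2}.$$

By invariance, their ancestors at $j=0$ have the same measure.

Finally, $c_{J+3}>1$, and by (12) the next few steps remain close to $b_J$. Each particle therefore makes at most three collisions after $x_{J+1}$. The number $n$ of collisions following its initial chord lies between $J+1$ and $J+4$, and one of these four values carries at least a quarter of the measure. For that value, (8) gives $Zp_{n+1}\gtrsim b_0b_J^{7/2}$. Together with (19), this proves (21).

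## References

[1] W. Bauer and G. F. Bertsch, Phys. Rev. Lett. **65**, 2213 (1990).

[2] C. P. Dettmann, *Recent advances in open billiards with some open problems*, arXiv:1007.4166.

[3] L. A. Bunimovich and C. P. Dettmann, Phys. Rev. Lett. **94**, 100201 (2005); *Escape from a circle and Riemann hypotheses*, arXiv:math/0603373.

[4] C. P. Dettmann and M. R. Rahman, Chaos **24**, 043130 (2014).

[5] C. P. Dettmann, J. Marklof and A. Strömbergsson, *Universal hitting time statistics for integrable flows*, arXiv:1606.04068.

[6] J. F. Stilck, *Particle-wall collision statistics in the open circular billiard*, arXiv:cond-mat/0607530.

[7] N. Chernov and H.-K. Zhang, Nonlinearity **18**, 1527 (2005).

[8] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[9] P. M. Gruber, Geom. Dedicata **33**, 205 (1990).

[10] A. Clarke and D. Turaev, *Arnold diffusion in multi-dimensional convex billiards*, arXiv:1906.07778.

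[11] B. Halpern, Trans. Amer. Math. Soc. **232**, 297 (1977).

[12] V. I. Veksler, J. Phys. USSR **9**, 153 (1945); E. M. McMillan, Phys. Rev. **68**, 143 (1945).

[13] V. Zharnitsky, Nonlinearity **11**, 1481 (1998).

[14] F. Colombini, E. De Giorgi and S. Spagnolo, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **6**, 511 (1979).
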